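\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Corner dislocations in the Peierls--Nabarro model]{Corner dislocations and the sharp condition for rigidity in the Peierls--Nabarro model}
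\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the anisotropic nonlocal equation to which the Peierls--Nabarro model reduces on the slip plane. Dong and Gao showed that its bounded stable solutions are straight dislocations when Poisson's ratio $\nu$ lies in $(-\frac12,\frac13)$, where the kernel is positive. For every $\nu\notin[-\frac12,\frac13]$, and for double well as well as periodic potentials, we construct a bounded local minimizer in the whole plane whose dislocation line is asymptotic to a corner with an explicit angle. For the same ratios, we prove that every nonconstant bounded two-phase local minimizer is either exactly straight or, at large scales, made of the two orientations of this corner. For a general anisotropic operator of order one, we show that all bounded stable solutions have a 1D profile if and only if the kernel is nonnegative.
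\end{abstract}

\maketitle

\section{Introduction}

A crystal deforms plastically through the motion of dislocations, the lines that bound the slipped part of a slip plane \cite{HL}. The Peierls--Nabarro (PN) model \cite{Peierls,Nabarro} resolves the core of such a line by joining two elastic half spaces through a nonlinear misfit potential $W$. Suppose that the medium is isotropic, with Poisson's ratio $\nu\in[-1,\frac12]$, and that $W$ depends only on the displacement $u$ along the Burgers vector. \textsc{Dong and Gao} \cite{DG} eliminated the other unknowns and obtained
\begin{equation}\label{eq}
\cL u=-W'(u)\quad\text{in }\bR^2,
\end{equation}
where $\cL$ has the Fourier symbol
\begin{equation}\label{PN}
m(k)=\frac{|k|^3}{\beta k_1^2+k_2^2},\qquad\beta=1-\nu.
\end{equation}
They imposed a dislocation by the far field condition
\begin{equation}\label{far}
\lim_{x_1\to\pm\infty}u(x_1,x_2)=\pm1\quad\text{for every }x_2\in\bR.
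\end{equation}

For $\nu=0$ the operator is the half Laplacian. Its 1D layer was analyzed by \textsc{Cabr\'e and Sol\`a-Morales} \cite{CS} and by \textsc{Palatucci, Savin, and Valdinoci} \cite{PSV}. Bounded stable solutions have a 1D profile in the plane \cite{CS} and, by \textsc{Figalli and Serra} \cite{FS}, in $\bR^3$. For asymptotically flat minimizers of fractional equations we refer to \textsc{Savin} \cite{Savin} and to \textsc{Dipierro, Serra, and Valdinoci} \cite{DSV}. The main theorem of \cite{DG} (Theorem 4.6 there) states that for $-\frac12<\nu<\frac13$ the bounded stable solutions of \eqref{eq}--\eqref{far} are the straight dislocations. \textsc{Gao, Liu, and Liu} \cite{GLL} proved rigidity in all dimensions under transverse periodicity, and \textsc{Gao and Scott} \cite{GS} extended \cite{DG} to transversely isotropic media.

All these results need a positive kernel. For $\nu>\frac13$, a range that contains copper and gold, and for $\nu<-\frac12$, the kernel of \eqref{PN} changes sign and the maximum principle is lost. Our goal is to find out what happens then. Put
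\begin{equation}\label{p}
\begin{aligned}
(X,Y)&=(x_1,x_2),& p&=\sqrt{3\nu-1}&&\text{if }\nu>\tfrac13,\\
(X,Y)&=(x_2,x_1),& p&=\sqrt{(-1-2\nu)/(1-\nu)}&&\text{if }\nu<-\tfrac12.
\end{aligned}
\end{equation}
We prove three results. None of them assumes periodicity, monotonicity or symmetry of the solution.
\begin{enumerate}[(1)]
\item \emph{Corner dislocations} (Theorem \ref{thm-corner}). For every $\nu\notin[-\frac12,\frac13]$ there is a bounded local minimizer in $\bR^2$, in particular a stable solution, whose dislocation line is $X=p|Y|+o(|Y|)$. For $\nu>\frac13$ it satisfies \eqref{far}.
\item \emph{Rigidity without a maximum principle} (Theorem \ref{thm-class}). For the same $\nu$, a nonconstant bounded local minimizer with the two phases $\pm1$ is either exactly straight, or its core follows a Lipschitz graph $X=h(Y)$ whose blow-downs have only the slopes $\pm p$. A straight dislocation is a local minimizer unless it is parallel to a line $X=sY$ with $|s|<p$.
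\item \emph{The sharp condition} (Theorem \ref{thm-sharp}). Let $m$ be any smooth, even, positive symbol, homogeneous of degree one. All bounded stable solutions of \eqref{eq} have a 1D profile if and only if the kernel is nonnegative. For \eqref{PN} this means $-\frac12\le\nu\le\frac13$. The criterion also applies to the symbols in \cite{GS}.
\end{enumerate}

The mechanism is known in dislocation theory. The energy per unit length of a straight dislocation with unit normal $n$ is proportional to $m(n)$, and the kernel changes sign exactly when $m$ is not convex. In the line tension approximation, \textsc{de Wit and Koehler} \cite{dWK} and \textsc{Head} \cite{Head} predicted that dislocations then bend sharply, at an angle given by a common tangent (Maxwell) construction. Rigorous line tension limits are due to \cite{ABS,GM}, and relaxation by microstructure in vector-valued models to \cite{CG,CGM}. These limits describe the energy in $B_R$ at order $R\log R$. At that order a corner costs as much as any staircase with slopes $\pm p$, so they do not produce corner solutions.

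We therefore work at order $R$, where a Radon transform formula shows that one corner is strictly cheaper than any other staircase. For rigidity we prove a decay of excess in the spirit of De Giorgi, comparing the dislocation with its chords. Sign conditions on the kernel are replaced throughout by inequalities for the symbol. We borrow several devices: the choice of a good mollification scale from \cite{CGM}, the logarithmic density estimate from \cite{SV2}, defect measures from \cite{Lions}, and, for nonnegative kernels, localized translations from \cite{SV1,CSV}.

Two questions remain open; see Remark \ref{rem-open}. We do not show that every non-straight minimizer in (2) is a single corner. For $\nu<-\frac12$ our corner has the limits $\pm1$ in the $x_2$ direction, and we do not decide whether a non-straight stable solution can then satisfy \eqref{far}.

The paper is arranged as follows. Section \ref{sec2} introduces the energy, the line tension and the straight dislocations. Section \ref{sec3} describes local minimizers at large scales and proves (3). Section \ref{sec4} proves (2), and Section \ref{sec5} proves (1). Two lemmas on the line tension limit are proved in Appendices \ref{appA} and \ref{appB}.

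\section{Reduced energy, line tension and straight dislocations}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $\cL=m(D)$, where $m$ is any even function, homogeneous of degree one, smooth and positive away from the origin. Constants $c,C$ may depend on $m$ and $W$. We use linear changes of coordinates freely, since they only affect constants.

\subsection{Perturbed energy and local minimizers}
Write $m(\alpha)=m(\cos\alpha,\sin\alpha)$. From $(\pt_\alpha^2+1)|\cos\alpha|=2\delta_{\pi/2}+2\delta_{-\pi/2}$ we get
\begin{equation}\label{kernel}
\begin{gathered}
m(k)=\frac\pi2\int_{S^1}|e\cdot k|K(e)\ud e=\int_{\bR^2}(1-\cos k\cdot z)K(z)\ud z,\\
K(t\cos\alpha,t\sin\alpha):=\frac{(m+m'')(\alpha+\frac\pi2)}{2\pi t^3}.
\end{gathered}
\end{equation}
Thus $K\ge0$ if and only if $m$ is convex, and
\begin{equation}\label{form}
\la\cL u,w\ra=\frac12\iint K(z-z')\big(u(z)-u(z')\big)\big(w(z)-w(z')\big)\ud z\ud z'.
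\end{equation}
Whatever the sign of $K$, the form $\la\cL w,w\ra$ is comparable to $\|w\|_{\dot H^{1/2}}^2$.

The set of wells is $Z=\{\pm1\}$ or $Z=2\mathbb Z+1$. We assume that, for some $\alpha\in(0,1)$,
\begin{equation}\label{W}
W\in C^2(\bR),\qquad W''\in C_b^\alpha(\bR),\qquad W=0\text{ on }Z,\qquad W\ge c\dist(\cdot,Z)^2.
\end{equation}
An example is $1+\cos\pi u$. Up to an additive constant, every potential allowed in \cite{DG} agrees on $[-1,1]$ with one satisfying \eqref{W}.

We measure tails by the weighted averages
$$[f]_{z,r}:=r\int_{\bR^2}\frac{|f(z')|}{(r+|z'-z|)^3}\ud z',\qquad[f]_r:=[f]_{0,r}.$$
Moving the center by at most $r$ changes $[f]_{z,r}$ by a factor at most $8$. Also $[f]_r^2\le C[f^2]_r$, and for $0<\kappa\le1$ and $a>0$,
\begin{equation}\label{tail}
[f]_{\kappa r}\le\kappa^{-2}[f]_r,\qquad[f]_{\kappa r}\le C_a\kappa[f]_r+(\kappa r)^{-2}\int_{B_{ar}}|f|.
\end{equation}
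We call $u$ admissible if $u\in H^{1/2}_{\rm loc}(\bR^2)$ and $[u^2]_1<\infty$. For such $u$ and compactly supported $w\in H^{1/2}$, the perturbed energy is
$$E(u+w|u):=\frac12\la\cL w,w\ra+\la\cL u,w\ra+\int\big(W(u+w)-W(u)\big).$$
It is additive: $E(u_3|u_1)=E(u_3|u_2)+E(u_2|u_1)$.

\begin{defn}
An admissible $u$ is a \emph{local minimizer} in an open set $D$ if $E(u+w|u)\ge0$ for all $w\in H^{1/2}$ compactly supported in $D$. A bounded solution of \eqref{eq} is \emph{stable} if $Q(w):=\la\cL w,w\ra+\int W''(u)w^2\ge0$ for all compactly supported $w\in H^{1/2}$.
\end{defn}

A bounded local minimizer in $\bR^2$ is a stable solution. The interior $L^p$ and Schauder estimates for elliptic multipliers do not depend on the sign of $K$. They show that a solution in $B_2(z)$ is bounded in $C^{2,\alpha}(B_1(z))$ in terms of $[u^2]_{z,1}$.

\subsection{Relaxed line tension and the Maxwell cone}
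Let $\bar m\le m$ be the convex envelope of $m$. It is a norm whose unit ball is the convex hull of the smooth set $\{m\le1\}$, so it is $C^1$ away from $0$. Put
$$\cT(\omega):=\int\bar m(D\omega).$$
A \emph{face} is a set $\{k:\bar m(k)=\nabla\bar m(n)\cdot k\}$ with $n\neq0$. It is a ray or a closed convex cone of opening less than $\pi$, and $m=\bar m$ on its edges. Let $\cM$ be the class of $\omega\in BV_{\rm loc}(\bR^2;\{\pm1\})$ such that $D\omega/|D\omega|$ lies in a single face. The interface $\Gamma_\omega:=\operatorname{supp}D\omega$ of such a function is empty, a line, or a Lipschitz graph.

A normal $n$ with $m(n)=1$ is called \emph{regular} if
\begin{equation}\label{regular}
m(k)-|\nabla m(n)\cdot k|\ge c\,\frac{(n^\perp\cdot k)^2}{|k|}\quad\text{for all }k\ne0.
\end{equation}

\begin{lem}\label{symbol}
The symbol \eqref{PN} is convex if and only if $-\frac12\le\nu\le\frac13$. Otherwise, let $(k_X,k_Y)$ be dual to the coordinates \eqref{p}, and let $m_*$ be the value of $m$ at $(k_X,k_Y)=(1,p)$. Then $\bar m=m_*|k_X|<m$ in the open Maxwell cone $\{|k_Y|<p|k_X|\}$, and $\bar m=m$ elsewhere. The normals outside the closed cone are regular, with $c$ locally uniform in \eqref{regular}.
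\end{lem}
\begin{proof}
Put $g=1/m(\alpha)=\beta\cos^2\alpha+\sin^2\alpha$. Then $g'^2=4(1-g)(g-\beta)$ and $g''=2(1+\beta)-4g$, so
$$g^3(m+m'')=g^2-gg''+2g'^2=-3g^2+6(1+\beta)g-8\beta.$$
The right side increases for $g<1+\beta$. It equals $\beta(3\beta-2)$ at $g=\beta$ and $3-2\beta$ at $g=1$. This gives the first claim.

Exchanging the axes replaces $\beta$ by $1/\beta$, up to a factor, so we may now assume $\beta<\frac23$. The function $m(1,s)=(1+s^2)^{3/2}/(\beta+s^2)$ attains its minimum exactly at $s^2=2-3\beta=p^2$, with positive second derivative. By the monotonicity in $g$, we have $m+m''>0$ outside the open cone. Hence the function in the statement is $C^1$, convex, below $m$, and linear where it differs from $m$. So it is $\bar m$. For $n$ outside the closed cone, the left side of \eqref{regular} vanishes only on $\bR n$, and exactly to second order.
\end{proof}

\subsection{Straight dislocations}
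By \cite[Theorems 1.2, 1.4, 1.6]{CS}, there is a unique monotone solution of
$$|D|\phi=-W'(\phi)\ \text{ in }\bR,\qquad\phi(\pm\infty)=\pm1,\qquad\phi(0)=0.$$
It satisfies $0<\phi'(x)\le C/(1+x^2)$ and minimizes the 1D energy under compactly supported perturbations with values in $[-1,1]$. By truncation, the restriction on the values can be dropped. A \emph{straight dislocation} is a solution $U(z)=\phi(n\cdot z-b)$ with $m(n)=1$.

\begin{lem}\label{calib}
Suppose that in linear coordinates $(x,y)$, with dual variables $(\xi,\eta)$, we have $m=|\xi|+q$. If $V=\phi(x-h(y))$ with $h$ Lipschitz, then
$$E(V+w|V)\ge\tfrac12\la q(D)w,w\ra+\la q(D)V,w\ra.$$
\end{lem}
\begin{proof}
The difference of the two sides is the integral over $y$ of the 1D energy of $(V+w)(\cdot,y)$ relative to $V(\cdot,y)$. The latter function is a translate of $\phi$.
\end{proof}

If $m(n)=\bar m(n)=1$, we introduce \emph{adapted coordinates} by $z=x\nabla m(n)+y\,n^\perp$. Then $x=n\cdot z$, $q\ge0$ and $q(\xi,0)=0$. Therefore $U=\phi(x-b)$ satisfies
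\begin{equation}\label{calibU}
E(U+w|U)\ge\tfrac12\la q(D)w,w\ra\ge0.
\end{equation}

\section{Nonnegative kernel is necessary and sufficient for 1D profiles}\label{sec3}

In this section we first treat convex symbols. We then study local minimizers at large scales for an arbitrary symbol and deduce the converse.

\subsection{Convex symbols}
The next proposition uses only $W\in C^{2,\alpha}$.

\begin{prop}\label{convex}
If $m$ is convex, every bounded stable solution is a monotone function of one variable. For any $m$, a bounded stable solution depending on one variable is monotone.
\end{prop}
\begin{proof}
Step 1. The function $f=\pt_eu$ solves $\cL f+W''(u)f=0$. For $\chi\in C_c^\infty$ put $H=K(z-z')(\chi(z)-\chi(z'))^2$. Testing with $\chi^2f$ and integrating by parts in $z$ and $z'$, we get
$$Q(\chi f)=\frac12\iint Hf(z)f(z')=-\frac14\iint\big(u(z)-u(z')\big)^2\pt_e\pt_e'H.$$
No term arises on the diagonal, because $H=O(|z-z'|^{-1})$ and $u$ is Lipschitz. Let $M$ be the maximal function of $|\nabla\chi|$. Since $|\chi(z)-\chi(z')|\le C|z-z'|(M(z)+M(z'))$, we have $|\pt_e\pt_e'H|\le C|z-z'|^{-3}(M(z)^2+M(z')^2)$. As $u$ is bounded and Lipschitz,
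$$Q(\chi f)\le C\|M\|_2^2\le C\|\nabla\chi\|_2^2.$$

Step 2. Take logarithmic cutoffs, with $0\le\chi\le1$, $\chi=1$ on $B_R$ and $\|\nabla\chi\|_2\to0$ as $R\to\infty$. In
$$Q(\chi f)=Q(\chi f_+)+Q(\chi f_-)+2\iint K(z-z')(\chi f_+)(z)(\chi f_-)(z')$$
all terms are nonnegative, so they all tend to zero. Thus $K(z-z')f_+(z)f_-(z')=0$. By the Cauchy--Schwarz inequality for $Q$, the function $f_+$ also solves the linearized equation.

Let $\Sigma$ be the open symmetric cone $\{K>0\}$. If $f(z)>0$, then $f=f_+$ on $z+\Sigma$. At a zero of $f$ in this set we would have $0=\cL f_+<0$. So $f>0$ on $z+\Sigma$, and then on $z+\Sigma+\Sigma=\bR^2$. Hence the closed set $\{e\in S^1:\pt_eu\ge0\}$ and its antipode cover $S^1$. They must meet, and the first claim follows.

Step 3. Let $u=f(n\cdot z)$ be stable, with $m(n)=1$. Test functions that vary slowly along $n^\perp$ show that $f$ is a stable solution of the 1D equation. Since $|k|\ge|k_1|$, the function $f(x_1)$ is stable for the symbol $|k|$, and the first claim applies.
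\end{proof}

\subsection{Exchange inequality and the line tension limit}
For a ball or rectangle $\Omega$, put $d_\Omega=\dist(\cdot,\pt\Omega)$, $\psi=\frac\pi2\min\{1,\dist(\cdot,\Omega)\}$, $\chi=\cos^2\psi$, and
$$S(w,\Omega):=\iint\frac{|\psi(z)-\psi(z')|^2}{|z-z'|^3}|w(z)||w(z')|+\int_{d_\Omega\le1}w^2.$$
We call $U+\chi(u-U)$ the \emph{exchange} of $u$ into $U$ across $\pt\Omega$. It equals $u$ in $\Omega$, and $U$ at distance at least $1$ from $\Omega$.

\begin{lem}\label{exchange}
Let $u$ be a local minimizer near $\operatorname{supp}\chi$, let $U$ be admissible, and let $w=u-U$. Then
\begin{equation}\label{exch}
E(U+\chi w|U)\le CS(w,\Omega).
\end{equation}
For $0<a<b\le2$ and large $r$, there is $t$ in the middle third of $(ar,br)$ with
\begin{equation}\label{average}
S(w,B_t)\le\frac{C\log r}{(b-a)r}\int_{B_{br}\setminus B_{ar}}w^2+C_{a,b}\,r[w^2]_r.
\end{equation}
\end{lem}
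\begin{proof}
The sum $E(U+\chi w|U)+E(u-\chi w|u)$ equals
$$-\la\cL((1-\chi)w),\chi w\ra+\int\big(W(U+\chi w)+W(u-\chi w)-W(U)-W(u)\big).$$
The integrand is at most $C\chi(1-\chi)w^2$. With $g=w\sin\psi\cos\psi$, expanding \eqref{form} gives
$$-\la\cL((1-\chi)w),\chi w\ra=-\la\cL g,g\ra+\frac12\iint K(z-z')\sin^2\big(\psi(z)-\psi(z')\big)w(z)w(z').$$
Since $\la\cL g,g\ra\ge0$ and $E(u-\chi w|u)\ge0$, we obtain \eqref{exch}.

The average over $t$ of $|\psi(z)-\psi(z')|^2$ is at most $C\min\{|z-z'|^2,|z-z'|\}/((b-a)r)$. Contributing pairs with $|z-z'|\le(b-a)r/4$ lie in the annulus and give the first term of \eqref{average}. The other pairs give at most $C_{a,b}\,r[w]_r^2$.
\end{proof}

We call a $Z$-valued function \emph{polygonal} if its jump set consists of finitely many disjoint closed polygons and all its jumps have size $2$. The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{gamma}
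Let $a\in Z$ and $R_j\to\infty$. Below, $v-a$ and $v_j-a$ are compactly supported functions in $H^{1/2}$, and $v_j=a$ outside $B_{CR_j}$. Put $E_j=\pi E(v_j|a)/(R_j\log R_j)$.
\begin{enumerate}[(i)]
\item For $r\ge2$, $\ \|v-a\|_2^2\le C\big(E(v|a)/\log r\big)^2+Cr^{1/2}E(v|a)$.
\item If $E_j\le C$, a subsequence of $v_j(R_j\cdot)$ converges in $L^1$ and weakly in $L^2$ to a $Z$-valued $\omega$, and $\cT(\omega)\le\liminf E_j$ along it. Moreover $|v_j(R_j\cdot)-\omega|^2\ud z\rightharpoonup\lambda$, where $\lambda(A)\le\mu(A)^2$ for a finite measure $\mu$ and all compact sets $A$.
\item If $\omega$ is polygonal and $\|v_j-\omega(\cdot/R_j)\|_2^2+\|\nabla v_j\|_2^2\le CR_j$, then $E_j\to\int m(D\omega)$.
\item If $\omega$ is $Z$-valued and $\omega-a\in BV$ has compact support, there are $v_j$ with $v_j(R_j\cdot)\to\omega$ in $L^2$ and $E_j\to\cT(\omega)$.
\end{enumerate}
\end{lem}

\begin{cor}\label{straight}
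A straight dislocation is a local minimizer in $\bR^2$ if and only if $m(n)=\bar m(n)$.
\end{cor}
\begin{proof}
Sufficiency is \eqref{calibU}. Suppose that $m(n)>\bar m(n)$ and that $U=\phi(n\cdot z)$ is a local minimizer. Take a polygonal $\omega$ equal to $\sgn(n\cdot z)$ in $B_3$. Replace a short segment of its interface in $B_1$ by two segments normal to the edges of the face of $n$. The resulting $\tilde\omega$ has $\int m(D\tilde\omega)<\int m(D\omega)$. Exchange $U$ into a unit scale mollification of $\tilde\omega(\cdot/R)$ across a circle in $B_{2R}\setminus B_R$. By Lemma \ref{exchange} this raises the energy by at most $O(R)$, contradicting Lemma \ref{gamma}(iii).
\end{proof}

Minimizers of $\cT$ are understood with respect to compactly supported perturbations that keep the values in $Z$. The following facts are proved in Appendix \ref{appB}.

\begin{lem}\label{least}
\begin{enumerate}[(i)]
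\item There is $c_0>0$ such that, if $\omega$ minimizes $\cT$ in $B_r$, $a\in Z$ and $|\{\omega>a\}\cap B_r|\le c_0r^2$, then $\omega\le a$ in $B_{r/2}$. The same holds from below. In particular $\omega$ is locally bounded.
\item If $|\omega|=1$ and $\omega$ minimizes $\cT$ in every ball, then $\omega\in\cM$.
\end{enumerate}
\end{lem}

\begin{prop}\label{compact}
Let $u_j$ be local minimizers in $R_jD$, with $R_j\to\infty$ and $[u_j^2]_{R_j}\le C$. A subsequence of $u_j(R_j\cdot)$ converges in $L^2_{\rm loc}(D)$ to a $Z$-valued $\omega$, which minimizes $\cT$ in $B_r(z)$ whenever $B_{4r}(z)\subset D$.
\end{prop}
\begin{proof}
We may take $B_{4r}(z)=B_1$. Exchanging $u_j$ into the constant $1$ gives $v_j$ with $v_j=u_j$ in $B_{R_j/2}$ and $E(v_j|1)\le CR_j\log R_j$. Let $\omega,\lambda,\mu$ be as in Lemma \ref{gamma}(ii). Any annulus contains concentric closed annuli $A$ of arbitrarily small width $\tau$ with $\mu(A)=O(\tau)$. For these, $\lambda(A)/\tau=O(\tau)$.

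Let $\tilde\omega$ be a competitor in $B_{1/4}$, and let $\tilde v_j$ be its sequence from Lemma \ref{gamma}(iv). Exchange $u_j$ into $\tilde v_j$ within $R_jA$, where $A\subset B_{1/2}\setminus B_{1/4}$. After rescaling, the result converges to $\omega$ in $L^1$. Hence \eqref{average} and Lemma \ref{gamma}(ii) give $\cT(\omega)\le\cT(\tilde\omega)+C\lambda(A)/\tau$. Letting $\tau\to0$ proves minimality. In particular $\omega$ is bounded in $B_{1/8}$.

Let $B_{2t}(z)\subset B_{1/8}$, and exchange $u_j$ into $1$ within $R_jA$, for a thin $A\subset B_{2t}(z)\setminus B_t(z)$. For large $j$ the energy of the result is at most $CtR_j\log R_j$. So $\lambda(B_t(z))\le Ct^2$ by Lemma \ref{gamma}(i). For closed squares $A$ of small side $t$ in $B_{1/10}$ it follows that $\lambda(A)\le\min\{Ct^2,\mu(A)^2\}\le Ct\mu(A)$. Summing over a grid and letting $t\to0$ gives $\lambda=0$ near the origin. A covering argument completes the proof.
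\end{proof}

\subsection{The dislocation core}
Put $\Theta(z,r)=[(|u|-1)_+^2]_{z,r}$. By Lemma \ref{least}(i), we can fix $\delta_1>0$ such that a minimizer of $\cT$ in $B_{1/4}$ with $\int_{B_{1/4}}(|\omega|-1)_+^2\le8\delta_1$ has $|\omega|=1$ in $B_{1/8}$.

\begin{defn}
A local minimizer in a ball $B$ is \emph{two-phase in $B$} if $\Theta(z,r)\le\delta_1$ whenever $B_r(z)\subset B$ and $r\ge r_1$. Here $r_1\ge2$ is the constant in the next lemma.
\end{defn}

\begin{lem}\label{propagate}
There are $r_1$ and $\delta_2>0$ such that a local minimizer in $B_{2R}$ with $\Theta(0,R)\le\delta_2$ is two-phase in $B_R$.
\end{lem}
\begin{proof}
Fix $\kappa<1$ with $C_{1/8}\kappa\le\frac12$ in \eqref{tail}, and let $\delta=\kappa^2\delta_1$. We claim that for large $r$, a local minimizer in $B_r(z)$ with $\Theta(z,r)\le\delta$ has $\Theta(z,\kappa r)\le\delta$. Indeed, along any such sequence with $r\to\infty$, the limit in Proposition \ref{compact} has $|\omega|=1$ in $B_{1/8}$. So \eqref{tail} gives $\Theta(z,\kappa r)\le\delta/2+o(1)$. Take $\delta_2=\delta/8$ and iterate from the scale $R$ at each $z\in B_R$. The first inequality in \eqref{tail} covers the intermediate scales.
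\end{proof}

A two-phase minimizer is bounded in $C^{2,\alpha}$ by a universal constant at distance $r_1$ from $\pt B$. Thus minimizers that are two-phase in balls exhausting $\bR^2$ subconverge in $C^2_{\rm loc}$ to a bounded local minimizer, two-phase in every ball. We define the \emph{core} by
$$\cC=\cC(u):=\{z:\dist(u(z),\{\pm1\})\ge\delta_0\},\qquad d(z):=1+\dist(z,\cC),$$
where $\delta_0\le\frac12$ is fixed in the proof of Lemma \ref{decay}.

\begin{lem}\label{blow}
\begin{enumerate}[(i)]
\item Suppose that $|\omega|=1$ in Proposition \ref{compact}. Then each point of $D$ is the center of a ball $B$ such that $u_j$ is two-phase in $R_jB$ for large $j$. The convergence is locally uniform in $D\setminus\Gamma_\omega$. The rescaled cores and zero sets converge to $\Gamma_\omega$, locally in $D$ in the Hausdorff sense.
\item Let $u_j$ be two-phase in $B_{R_j}$, with $r_j\to\infty$ and $R_j/r_j\to\infty$. Then a subsequence of $u_j(r_j\cdot)$ converges as in (i), and in each norm $[\cdot]_{z,r}$, to some $\omega\in\cM$.
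\end{enumerate}
\end{lem}
We call $(u_j,r_j)$ as in (ii) a \emph{blow-down sequence}, and $\omega$ a \emph{blow-down}. Translates and dilates of blow-downs are blow-downs.
\begin{proof}
(i) By \eqref{tail}, $\limsup_j\Theta(R_jz,\tau R_j)\le C\tau$, so the first claim follows from Lemma \ref{propagate}.

Let $a=\pm1$ and $\Phi(r)=[(u-a)^2]_{z,r}$, where $u$ is a local minimizer in $B_r(z)$ and $r$ is large. The exchange of $u$ into $a$ has energy at most $C\Phi(r)r\log r$. By Lemma \ref{gamma}(i) and \eqref{tail},
$$\Phi(\kappa r)\le C\kappa\Phi(r)+C\kappa^{-2}\Phi(r)\big(\Phi(r)+r^{-1/2}\log r\big).$$
For a suitable $\kappa$, this is at most $\Phi(r)/2$ when $\Phi(r)$ is small and $r$ exceeds a fixed constant. On a compact subset of an open set where $\omega=a$, the smallness holds at a scale $\tau R_j$, by \eqref{tail}. Iterating down to a fixed scale and using the Lipschitz bound gives uniform convergence. Near a point of $\Gamma_\omega$, the function $u_j$ takes both signs and hence has a zero.

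(ii) Apply Proposition \ref{compact} in larger and larger balls. The choice of $\delta_1$ gives $|\omega|=1$, so $\omega\in\cM$ by Lemma \ref{least}(ii). The bound $[u_j^2]_{r_j}\le C$ controls the tails.
\end{proof}

\begin{lem}\label{decay}
There is $L$ such that the following holds if $R\ge2$ and $u$ is two-phase in $B_{LR}$. If $\cC\cap B_R=\emptyset$, then $|u(0)-\sgn u(0)|\le C/R$. If $0\in\cC$, then
\begin{equation}\label{dbound}
|u-\sgn u|\le\frac Cd\ \text{ in }B_R,\qquad\int_{B_R}\frac1d\le CR\log R.
\end{equation}
\end{lem}
\begin{proof}
Suppose that $|u-1|<\delta_0$ in $B_R$; the other well is treated alike. Let $w$ be $u-1$ times a smooth cutoff, equal to $1$ in $B_R$ and supported in $B_{2R}$. Then $f=(\cL+W''(1))w$ is bounded, and $|f|\le C\delta_0^\alpha|w|+C/R$ in $B_{R/2}$. The derivatives of order $i\ge1$ of $(m+W''(1))^{-1}$ are $O(|k|^{1-i})$ at zero and $O(|k|^{-1-i})$ at infinity. So its inverse Fourier transform satisfies $|G(z)|\le C|z|^{-1}(1+|z|)^{-2}$. With $b(z)=1+(R/2-|z|)_+$ we get $|G|*b^{-1}\le Cb^{-1}$. Since $w=G*f$,
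$$\sup_{B_{R/2}}b|w|\le C\delta_0^\alpha\sup_{B_{R/2}}b|w|+C.$$
Fix $\delta_0$ with $C\delta_0^\alpha\le\frac12$. This proves both pointwise bounds.

By Lemma \ref{blow}(ii) and contradiction, there are $L_0$ and $c>0$ with the following property. If $z_*\in\cC$, $t\ge L_0$ and $u$ is two-phase in $B_{L_0t}(z_*)$, then each of the sets $\{\pm u>\frac12\}$ has measure at least $ct^2$ in $B_t(z_*)$. For $z\in B_R$, take a nearest core point $z_*$ and $t=L_0d(z)$. This gives
$$\int_{B_{4L_0R}}\frac{|u(z)-u(z')|^2}{|z-z'|^3}\ud z'\ge\frac c{d(z)}.$$
The integral of the left side over $B_R$ is at most $CR\log R$, by exchanging $u$ into $1$ outside $B_{4L_0R}$.
\end{proof}

\subsection{The sharp condition}
Suppose that $m$ is not convex. Then $m>\bar m$ somewhere inside a face. We choose \emph{Maxwell coordinates} $(x,y)$, in which this face is $\{|\eta|\le\xi\}$ and $\bar m=\xi$ on it. Thus
\begin{equation}\label{maxwell}
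m=|\xi|+q,\qquad q\ge0,\qquad F(s):=q(1,-s),\qquad F(\pm1)=0,
\end{equation}
and $F(s_0)>0$ for some $|s_0|<1$. Put
$$V:=\phi(x-|y|),\qquad\omega_0:=\sgn(x-|y|),\qquad D:=(-3,3)\times(s_0-1,s_0+1).$$
By the direct method, $E(V+w|V)$ has a minimizer $w_R$ among $w\in H^{1/2}$ vanishing outside $RD$. Let $u_R=V+w_R$.

\begin{lem}\label{dirichlet}
We have $[u_R^2]_R\le C$. Along a sequence $R\to\infty$, the functions $w_R(R\cdot)$ converge in $L^1$ and weakly in $L^2$ to $\sgn(x-h(y))-\omega_0$, where $h$ is $1$-Lipschitz and $h(y)=|y|$ for $|y-s_0|\ge1$.
\end{lem}
\begin{proof}
Let $\tilde V=-1+\chi(V+1)$, where $\chi$ belongs to the square $\{|x|+|y|<20R\}$. After rescaling, $\tilde V$ tends to a polygonal $\tilde\omega_0$ on whose normals $m=\bar m$. Put $\cE=E(\tilde V+w_R|-1)$. Since $E(u_R|V)\le0$ and $|\cL(\tilde V-V)|\le C/R$ in $RD$, Lemma \ref{gamma}(iii) and (i) give
$$\cE\le\big(\tfrac1\pi\cT(\tilde\omega_0)+o(1)\big)R\log R+C\|w_R\|_2,\qquad\|w_R\|_2\le CR+\frac{C\cE}{\log R}+CR^{1/4}\cE^{1/2}.$$
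Hence $\|w_R\|_2\le CR$. By Lemma \ref{gamma}(ii), a limit $\omega$ of $u_R(R\cdot)$ is $Z$-valued, equals $\omega_0$ outside $D$, and satisfies
$$\int_{B_5}\bar m(D\omega)\le\int_{B_5}\bar m(D\omega_0)=\int_{B_5}\pt_x\omega_0=\int_{B_5}\pt_x\omega.$$
Since $\bar m\ge\xi$, the direction of $D\omega$ lies in $\{|\eta|\le\xi\}$. So $\omega$ is nondecreasing along $(1,\pm1)$, which gives the claim.
\end{proof}

\begin{thm}\label{thm-sharp}
Let $m$ be even, homogeneous of degree one, smooth and positive away from the origin, and let $W$ satisfy \eqref{W}. The following are equivalent.
\begin{enumerate}[(i)]
\item The symbol $m$ is convex, that is, $K\ge0$.
\item Every bounded stable solution of \eqref{eq} has a 1D profile.
\item Every bounded local minimizer in $\bR^2$ has a 1D profile.
\end{enumerate}
For the symbol \eqref{PN}, they hold exactly when $-\frac12\le\nu\le\frac13$.
\end{thm}
\begin{proof}
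By Proposition \ref{convex} and Lemma \ref{symbol}, it remains to disprove (iii) when $m$ is not convex. Take $h$ from Lemma \ref{dirichlet}. Over $|y-s_0|<1$ we have $0\le h\le2$, so this part of the graph lies in $D$. The function $h(y)-s_0y$ takes equal values at $y=s_0\pm1$. Choose $\eps>0$ with $F>0$ on $[s_0-2\eps,s_0+2\eps]$. For one choice of sign,
$$\Psi(x,y)=\pm(x-s_0y)-\eps(y-s_0)^2$$
is strictly larger at $(h(s_0),s_0)$ than at the two endpoints of the graph.

Let $D'\subset D$ be a slightly smaller closed rectangle. By Lemma \ref{blow}(i), the maximum of $\Psi$ over the zeros of $u_R(R\cdot)$ in $D'$ is attained at a point $z_R$ that stays away from $\pt D'$. A subsequence of $u_R(Rz_R+\cdot)$ converges to a bounded local minimizer $u$, two-phase in every ball. It vanishes at $0$ and does not change sign on one side of a line $x=sy$, with $|s-s_0|\le2\eps$.

If $u$ had a 1D profile, it would be monotone by Proposition \ref{convex} and would join $-1$ to $1$ by Lemma \ref{blow}(ii). It would then be a straight dislocation along $x=sy$. Since $F(s)>0$ and $|s|<1$, this contradicts Corollary \ref{straight}.
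\end{proof}

\section{Local minimizer is straight or faceted}\label{sec4}

From now on $m$ is the symbol \eqref{PN} and $\nu\notin[-\frac12,\frac13]$. By Lemma \ref{symbol}, a nonconstant element of $\cM$ is either a half plane $\sgn(n\cdot z-b)$ with regular normal, or a \emph{Maxwell graph} $\pm\sgn(X-h(Y))$ with $|h'|\le p$. We treat the two cases in turn.

\subsection{Gluing at two points}
The logarithm in \eqref{average} disappears if the two dislocations cross the boundary at the same points. In linear coordinates $(x,y)$, let $Q_t(P)$ be the square with center $P$ and half side $t$, and let $Q_t=Q_t(0)$. For large $s$ put
$$\Omega=(-10s,10s)\times(y_-,y_+),\qquad s\le\pm y_\pm\le2s,\qquad P_\pm=(x_\pm,y_\pm),\qquad|x_\pm|\le4s,$$
and $d_P(z)=\min_\pm|z-P_\pm|$.

\begin{lem}\label{glue}
Let $1\le T\le\sqrt s$. Suppose that in $Q_{20s}$ we have $|w|\le C_0$, and $|w|\le C_0/d_P$ wherever $d_P\ge C_0(T+d_\Omega)$. Then, with $C$ depending on $C_0$,
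\begin{equation}\label{glue1}
S(w,\Omega)\le C\int_{d_\Omega\le6T}w^2+\frac CT+C\int_T^s\Big(\int_{d_P<t}|w|\Big)^2\frac{\ud t}{t^4}+Cs[w]_s^2.
\end{equation}
The first integral is at most $CT^2$. For $T'\ge7C_0T$, its part over $\{d_P\ge T'\}$ is at most $CT/T'$.
\end{lem}
\begin{proof}
Fix a small $c>0$. Pairs with $|z-z'|\le1$ contribute at most $C\int_{d_\Omega\le2}w^2$, and pairs with $|z-z'|\ge cs$ at most $Cs[w]_s^2$. For dyadic $1\le t\le cs$, take balls $B$ of radius $6t$ centered along $\pt\Omega$ at spacing $t$. Pairs with $t\le|z-z'|\le2t$ contribute at most $Ct^{-3}\sum_B(\int_B|w|)^2$.

For $t\le T$ this is at most $Ct^{-1}\int_{d_\Omega\le6T}w^2$. For $t>T$, the balls meeting $\{d_P\le7C_0t\}$ give at most $Ct^{-3}(\int_{d_P<Ct}|w|)^2$, and the others give at most $Ct^{-3}\sum_{i\ge1}(t/i)^2\le C/t$. Summing over $t$ proves \eqref{glue1}. The last two claims follow by integrating the bounds on $w$.
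\end{proof}

\subsection{Decay of the excess in a regular direction}
A \emph{pair at scale $r$} for $u$ consists of a straight dislocation $U$ with regular normal $n$, and a function $v$ such that $v=u$ in $B_r$ and $v-U\in H^{1/2}$ has compact support. We define its excess and its flatness by
$$\theta:=\Big(\frac{E(v|U)}{r\log r}\Big)^{1/2},\qquad\gamma:=[u-U]_r.$$
The next lemma gains a factor $\log r$ in the energy.

\begin{lem}\label{step}
Let $\mathcal N$ be a compact set of regular normals. There are $\delta,\kappa_0,L,C>0$ and a bounded function $\epsilon(r)$, tending to $0$ as $r\to\infty$, with the following property. Let $r\ge L$, let $u$ be two-phase in $B_{Lr}$ with $0\in\cC$, and let $(U,v)$ be a pair at scale $r$ with $n\in\mathcal N$ and $\theta+\gamma\le\delta$. Then there is a pair $(\tilde U,\tilde v)$ at scale $\kappa_0r$, with normal $\tilde n$, such that
\begin{gather}
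|\tilde n-n|+r^{-2}\int_{B_{\kappa_0r}}|u-\tilde U|\le C(\theta+r^{-3/4}),\qquad[u-\tilde U]_r\le C(\theta+\gamma+r^{-3/4}),\label{step1}\\
E(\tilde v|\tilde U)\le Cr(\theta+\gamma)^2+\epsilon(r).\label{step2}
\end{gather}
\end{lem}
\begin{proof}
We use coordinates adapted to $n$, so that $U=\phi(x-b)$. Put $\cE=E(v|U)$. Let $s$ be a fixed small multiple of $r$ with $Q_{40s}\subset B_{r/2}$, and choose $\kappa_0$ with $B_{\kappa_0r}\subset Q_s$. For small $\delta$ and large $L$, Lemma \ref{blow}(ii) gives by contradiction
\begin{equation}\label{top}
|b|\le\tfrac s{10},\qquad|u-\sgn x|<\delta_0\ \text{ in }Q_{30s}\cap\{|x|\ge\tfrac s{10}\}.
\end{equation}

Step 1. Choice of a scale and of two lines. Let $\rho\ge0$ be a radial mollifier supported in $B_1$ with $\hat\rho>0$, for instance a normalized product of a Gaussian and a convolution square. Write $v_\ell=v*\rho_\ell$. Since $\pt_yU=0$, \eqref{calibU} and \eqref{regular} give
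\begin{equation}\label{tilt}
\|\pt_yv_1\|_2^2+\int_0^\infty\ell\|\pt_yv_\ell\|_2^2\frac{\ud\ell}\ell\le C\cE.
\end{equation}
Let $g_\ell$ be $2u_\ell$ truncated to $[-1,1]$. Its gradient is supported in $\{d\le C\ell\}$. By \eqref{dbound}, $|u-g_\ell|\le C\ell/d$ in $Q_{20s}$, and
$$\int_1^\infty\ell^{-1}\big|\{d\le C\ell\}\cap Q_{20s}\big|\frac{\ud\ell}\ell\le Cr\log r.$$
So we can fix $\ell\in[r^{1/20},r^{1/10}]$ with $\ell\|\pt_yv_\ell\|_2^2\le C\theta^2r$ and $|\{d\le C\ell\}\cap Q_{20s}|\le C\ell r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{BV}
\int_{Q_{20s}}|\pt_yg_\ell|\le C\theta r.
\end{equation}
By the weak type maximal inequality, there are $y_\pm\in\pm[s,2s]$ such that, for all $t\le s$,
\begin{equation}\label{maxf}
\int_{Q_{20s}\cap\{|y-y_\pm|<t\}}|\pt_yg_\ell|\le C\theta t,\qquad\int_{\{|y-y_\pm|<t\}}|\pt_yv_1|^2\le\frac{C\cE t}r.
\end{equation}
Choose zeros $P_\pm=(x_\pm,y_\pm)$ of $u$ with $|x_\pm|\le s/10$. The second bound and \eqref{dbound}, centered at $P_\pm$, give $\int_{Q_t(P_\pm)}|\pt_yg_1|\le Ct\theta\log r$ for $2\le t\le s$. Consequently, for these $t$,
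\begin{equation}\label{local}
\int_{Q_t(P_\pm)}|u(x,y)-g_\lambda(x,y_\pm)|\le C(\sigma t^2+\lambda t\log t)
\end{equation}
holds both with $(\lambda,\sigma)=(\ell,\theta)$ and with $(\lambda,\sigma)=(1,\theta\log r)$. We use the second choice only when $\cE\le r^{1/2}$. In that case $\theta\log r\le\delta$ for large $L$.

Step 2. The core near the two lines. By Lemma \ref{blow}(ii), there are $\eps_0,T_0>0$ with the following property. Suppose that $P\in\cC$, $t\ge T_0$, $u$ is two-phase in $B_{T_0t}(P)$, and $u$ is within $\eps_0t^2$ of a function of $x$ in $L^1(Q_t(P))$. Then
$$\cC\cap Q_{t/2}(P)\subset\{|x-x_P|\le t/10\}.$$
Indeed, an element of $\cM$ that is independent of $y$ in $Q_1$, and whose interface contains $0$, has the regular normal $\pm n$. So it equals $\pm\sgn x$.

After increasing $T_0$ and $L$ and decreasing $\delta$, \eqref{local} lets us apply this at $P_\pm$ for $T_0\lambda^2\le t\le s$. Taking $t=3|x-x_\pm|$ and recalling \eqref{top}, we find
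\begin{equation}\label{cone}
|x-x_\pm|\le T_0\lambda^2+|y-y_\pm|\quad\text{on }\cC\cap Q_{30s}.
\end{equation}
Hence $g_\lambda(x,y_\pm)=\sgn(x-x_\pm)$ for $|x-x_\pm|\ge C\lambda^2$ and $|x|<20s$. With \eqref{BV} this gives
$$|x_+-x_-|\le C(\theta r+\ell^2),\qquad\int_{Q_{20s}}|u-\sgn(x-x_+)|\le C(\theta r^2+\ell^2r\log r).$$

Let $\tilde U$ be the straight dislocation that vanishes at $P_\pm$ and increases in $x$, and put $w=u-\tilde U$. Then $|\tilde n-n|\le C(\theta+r^{-4/5})$, so $\tilde n$ is regular and the first bound in \eqref{step1} follows. Comparing $U$ with $\sgn(x-x_+)$ in $Q_{20s}$ gives $|b-x_+|\le Cr(\theta+\gamma+r^{-3/4})$, and hence the second bound. From \eqref{local} we also get
\begin{equation}\label{wlocal}
\int_{d_P<t}|w|\le C\big((\sigma+r^{-4/5})t^2+\lambda^2t\log t\big),\qquad2\le t\le s.
\end{equation}

Step 3. The energy. Let $\tilde v$ be the exchange of $u$ into $\tilde U$ across $\pt\Omega$, so that $E(\tilde v|\tilde U)\le CS(w,\Omega)$. By \eqref{top}, \eqref{cone} and \eqref{dbound}, Lemma \ref{glue} applies with any $T\in[T_0\lambda^2,\sqrt s]$. The last term of \eqref{glue1} is at most $Cr(\theta+\gamma)^2+Cr^{-1/2}$.

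If $\cE\ge r^{1/2}$, take $\lambda=\ell$ and $T=T_0\ell^2$. By \eqref{wlocal}, the other terms are at most $C\theta^2r+C\ell^4$. Since $\ell^4\le r^{2/5}\le C\theta^2r$, this proves \eqref{step2}.

If $\cE\le r^{1/2}$, fix $T\ge T_0$. We use \eqref{wlocal} with $\lambda=1$ for $t\le r^{1/2}$, and with $\lambda=\ell$ for larger $t$. This gives
$$S(w,\Omega)\le Cr(\theta+\gamma)^2+Cr^{-1/10}\log^2r+\frac{C\log^2T}T+C\int_{d_\Omega\le6T}w^2.$$
As $T$ is arbitrary, it remains to show that the last integral tends to zero along any sequence of such data with $r\to\infty$.

A subsequence of $u(P_\pm+\cdot)$ converges to a bounded local minimizer $u_\infty$ with $u_\infty(0)=0$. By \eqref{maxf}, $\rho*\pt_yu_\infty=0$. Since $\hat\rho>0$, the function $u_\infty$ depends only on $x$. It tends to $\pm1$ as $x\to\pm\infty$, by \eqref{cone} and \eqref{dbound}, and it is monotone by Proposition \ref{convex}. So $u_\infty=\phi(x)$, which is also the limit of $\tilde U(P_\pm+\cdot)$. Thus $w\to0$ uniformly on $\{d_P\le T'\}$ for each $T'$. The rest of the integral is at most $CT/T'$.
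\end{proof}

\begin{prop}\label{flat}
Let $(u_j,r_j)$ be a blow-down sequence with $0\in\cC(u_j)$ and limit $\sgn(n\cdot z)$, where $n$ is regular.
\begin{enumerate}[(i)]
\item If $t_j\to\infty$ and $t_j\le r_j$, then $u_j(t_j\cdot)$ has the same limit.
\item If $u_j=u$ for all $j$, then $u$ is a straight dislocation.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal N$ be a compact neighborhood of $n$ consisting of regular normals. Exchange $u_j$ into $\phi(n\cdot z)$ within $B_{2r_j}\setminus B_{r_j}$. By \eqref{average}, this gives a pair at scale $r_j$ with $\theta+\gamma\to0$.

Regard the pair produced by Lemma \ref{step} as a pair at scale $\kappa r$, with $\kappa\le\kappa_0$. By \eqref{tail},
$$\tilde\gamma\le C\kappa\gamma+C\kappa^{-2}(\theta+r^{-3/4}),\qquad\tilde\theta\le C_\kappa(\log r)^{-1/2}(\theta+\gamma+r^{-1/2}).$$
Fix $\kappa$ small and put $\Lambda=\gamma+\kappa^{-3}\theta$. For large $r$ we get $\tilde\Lambda\le\kappa^{3/4}\Lambda+C(r\log r)^{-1/2}$. By induction we obtain pairs at all scales $t=\kappa^ir_j$ above a fixed large constant, with
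\begin{equation}\label{iterate}
\Lambda(t)\le(t/r_j)^{3/4}\Lambda(r_j)+C(t\log t)^{-1/2},\qquad|n(t)-n|\le C\Lambda(r_j)+Ct^{-1/2}.
\end{equation}
These bounds keep the hypotheses of Lemma \ref{step} valid at each step. Since the interface of any limit contains $0$, they prove (i).

In case (ii), let $t_0$ be large and take $j$ much larger. By \eqref{iterate}, there is a pair at a scale $t\in[t_0,t_0/\kappa]$ with $\Lambda\le C(t\log t)^{-1/2}$. Then \eqref{step2} gives a pair at scale $\kappa_0t$ with energy at most $C/\log t+\epsilon(t)$. As $t_0\to\infty$, this energy tends to $0$ and the normal tends to $n$. By \eqref{tilt}, $\rho*\pt_{n^\perp}u=0$. So $u$ depends on one variable and, by Proposition \ref{convex}, it is a straight dislocation.
\end{proof}

\begin{cor}\label{lip}
Suppose that a blow-down sequence $(u_j,r_j)$ converges to a Maxwell graph. For any $\eps,A>0$ there is $T$ such that, for all large $j$,
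$$|X-X'|\le(p+\eps)|Y-Y'|+T\quad\text{for all }z,z'\in\cC(u_j)\cap B_{Ar_j}.$$
\end{cor}
\begin{proof}
Otherwise there are, along a subsequence, core points $z_j,z_j'$ with $t_j=|z_j-z_j'|\to\infty$ and $|X_j-X_j'|\ge(p+\eps)|Y_j-Y_j'|$. Let $\sigma_j(t)$ be the $L^1(B_1)$ distance of $u_j(z_j+t\,\cdot)$ from the compact set of Maxwell graphs through $0$. A limit at the scale $t_j$ is a regular half plane, so we may assume $\sigma_j(t_j)\to\sigma>0$. On the other hand, $\sigma_j(2Ar_j)\to0$. By continuity, $\sigma_j(t_j')=\sigma/2$ for some $t_j'\in(t_j,2Ar_j)$. A limit at the scale $t_j'$ is again a regular half plane. By Proposition \ref{flat}(i) it is also the limit at the scale $t_j$, a contradiction.
\end{proof}

\subsection{Energy of a wedge at order $R$}
We now use the Maxwell coordinates $(x,y)=(X,pY)/m_*$. Then \eqref{maxwell} holds with $F>0$ on $(-1,1)$, and Maxwell graphs are $1$-Lipschitz. Recall that $V=\phi(x-|y|)$ and $\omega_0=\sgn(x-|y|)$. A $1$-Lipschitz function $h$ that equals $|y|$ for large $|y|$ satisfies $0\le h(y)-|y|\le h(0)$.

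\begin{lem}\label{wedge}
Let $h$ be such a function and $w=\sgn(x-h(y))-\omega_0$. Let $w_j\in H^{1/2}$ and $R_j\to\infty$. Suppose that the functions $w_j(R_j\cdot)$ are supported in a fixed ball, are uniformly bounded near $0$, and converge to $w$ weakly in $L^2$. Then
$$\liminf_j R_j^{-1}E(V+w_j|V)\ge c\,h(0),$$
and the left side is infinite unless $|h'|=1$ a.e.
\end{lem}
\begin{proof}
Step 1. The limit functional. The function $b=q/(\eta^2-\xi^2)$ is even, homogeneous of degree $-1$, and Lipschitz on the unit circle. So its inverse Fourier transform is $\check b(z)=b(z^\perp)/(2\pi)$. For a test function $\varphi$ we have $q(D)\varphi=(\pt_x^2-\pt_y^2)(\check b*\varphi)$. This function has integral zero. Its integral over $\{x>|y|\}$ is $2(\check b*\varphi)(0)$, as one sees in the variables $x\pm y$. Therefore
$$q(D)\omega_0=g:=4\check b=\frac2\pi\,\frac{q(y,-x)}{x^2-y^2},\qquad|g(z)|\le\frac C{|z|}.$$
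Now $V$ is the convolution of $\omega_0$ with $\frac12\phi'$ in the variable $x$. Hence $R(q(D)V)(R\cdot)\to g$ in $L^1_{\rm loc}(\bR^2)$ and in $L^2_{\rm loc}(\bR^2\setminus\{0\})$. By Lemma \ref{calib} and Fatou's lemma in the Fourier variable, the lower limit in the statement is at least
$$J:=\tfrac12\la q(D)w,w\ra+\int gw.$$

Let $f_s(\sigma)=\int w(\sigma+sy,y)\ud y$ be the Radon transform, so that $\hat f_s(\xi)=\hat w(\xi,-s\xi)$. Substituting $\eta=-s\xi$ in the first term of $J$ and $x=sy$ in the second, we get
\begin{equation}\label{radon}
J=\frac1{4\pi}\int_\bR F(s)\Big(\int_\bR f_s'(\sigma)^2\ud\sigma+\frac{8f_s(0)}{s^2-1}\Big)\ud s.
\end{equation}
The second term is absolutely integrable. We may assume that $J<\infty$.

Step 2. The slopes. Choose $A$ with $h=|y|$ outside $(-A,A)$. Let $N_s$ and $N_s^0$ be the images of Lebesgue measure on $(-A,A)$ under $h(y)-sy$ and $|y|-sy$. Then $f_s'=2(N_s-N_s^0)$, and $\|N_s^0\|_2^2\le C_A/(1-s^2)$ for $|s|<1$. Thus $\int_{-1}^1F(s)\|N_s\|_2^2\ud s<\infty$. By the area formula,
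$$\|N_s\|_2^2=\int_{-A}^AN_s(h(y)-sy)\ud y\ge\int_{-A}^A\frac{\ud y}{|h'(y)-s|}.$$
But $\int_{-1}^1F(s)|a-s|^{-1}\ud s=\infty$ whenever $|a|<1$. Hence $|h'|=1$ a.e.

Step 3. The bracket in \eqref{radon}. Let $s>1$. Then $h(y)-sy$ and $|y|-sy$ are decreasing. If $\Upsilon$ and $\Upsilon_0$ are their inverses, then $f_s=-2(\Upsilon-\Upsilon_0)$. The derivative $\Upsilon'$ takes only the values $-1/(s-1)$ and $-1/(s+1)$. The derivative $\Upsilon_0'$ takes the first value for $\sigma<0$ and the second for $\sigma>0$. With $a=4/(s^2-1)$, it follows that $f_s'\in\{0,-a\}$ for $\sigma<0$ and $f_s'\in\{0,a\}$ for $\sigma>0$. As $f_s$ has compact support,
$$\int f_s'^2=a\int|f_s'|=-2af_s(0).$$
So the bracket vanishes for $s>1$, and by symmetry for $s<-1$.

For $|s|<1$ we have $f_s(0)=0$, because $w$ is supported in $\{x\ge|y|\}$. So the bracket is nonnegative. If $|s|\le\frac12$, then
$$h(y)-sy\ge\max\{|y|,h(0)-|y|\}-\tfrac12|y|\ge\tfrac14h(0).$$
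Hence $f_s(\sigma)=-4\sigma/(1-s^2)$ for $0<\sigma<h(0)/4$, and the bracket is at least $4h(0)$.
\end{proof}

\begin{prop}\label{second}
Let $\omega=\sgn(x-h(y))$ be a blow-down, with $h$ $1$-Lipschitz and $|h(0)|\le1$. Let $1\le\pm y_\pm\le2$, $P_\pm=(h(y_\pm),y_\pm)$, and
$$h_*(y)=\max\{h(y_-)+y_--y,\ h(y_+)+y-y_+\},\qquad\omega_*=\sgn(x-h_*(y)).$$
Then on $(y_-,y_+)$ we have $|h'|=1$ a.e. and
\begin{equation}\label{quad}
0\le h-h_*\le C\int_0^1\Big(\int_{d_P<t}|\omega-\omega_*|\Big)^2\frac{\ud t}{t^4}+C[\omega-\omega_*]_1^2.
\end{equation}
\end{prop}
\begin{proof}
If the chord $P_-P_+$ has slope $\pm1$, then $h=h_*$ on $(y_-,y_+)$. Otherwise, let $(u_j,r_j)$ converge to $\omega$. Choose zeros $P_{j,\pm}$ of $u_j$ on the lines $y=r_jy_\pm$, with $P_{j,\pm}/r_j\to P_\pm$. For large $j$ there is a translate $V_j$ of $V$ that vanishes at both points, and $V_j(r_j\cdot)\to\omega_*$.

Put $w_j=u_j-V_j$. By Corollary \ref{lip} and \eqref{dbound}, Lemma \ref{glue} applies to $w_j$ with $s=r_j$, the points $P_{j,\pm}$, and a fixed $T$. The integrand of the $t$ integral in \eqref{glue1} is bounded. So by \eqref{exch} and dominated convergence, $\limsup r_j^{-1}E(V_j+\chi w_j|V_j)$ is at most the right side of \eqref{quad}, which is finite.

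After rescaling, $V_j+\chi w_j$ converges to the Maxwell graph of the function equal to $h$ on $(y_-,y_+)$ and to $h_*$ elsewhere. Moreover $\chi w_j$ is uniformly bounded. We move the vertex of $V_j$ to the origin and apply Lemma \ref{wedge}.
\end{proof}

\subsection{Straight or faceted conclusion}

\begin{thm}\label{thm-class}
Let $\nu\in[-1,\frac12]\setminus[-\frac12,\frac13]$, let $W$ satisfy \eqref{W}, and let $(X,Y)$ and $p$ be given by \eqref{p}. Let $u$ be a nonconstant bounded local minimizer in $\bR^2$. If $Z=2\mathbb Z+1$, assume also that $|\{|u|>2\}\cap B_R|=o(R^2)$. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $u$ is a straight dislocation whose normal satisfies $|n_Y|>p|n_X|$.
\item For every $\eps>0$ there are a $(p+\eps)$-Lipschitz function $h$ and a constant $C$ such that, for one choice of sign,
\begin{equation}\label{graph}
\big|\pm u-\sgn(X-h(Y))\big|\le\frac C{1+|X-h(Y)|}\quad\text{in }\bR^2.
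\end{equation}
Every limit of $h(R\,\cdot)/R$ along a sequence $R\to\infty$ has derivative $\pm p$ almost everywhere.
\end{enumerate}
A straight dislocation is a local minimizer if and only if $|n_Y|\ge p|n_X|$.
\end{thm}
\begin{proof}
By Proposition \ref{compact}, all limits of $u(R\cdot)$ take only the values $\pm1$. So $\Theta(0,R)\to0$, and $u$ is two-phase in every ball by Lemma \ref{propagate}. By Lemma \ref{decay} the core is not empty, and we may assume $0\in\cC$. If some blow-down is a regular half plane, Proposition \ref{flat}(ii) gives (a).

Otherwise all blow-downs are Maxwell graphs. By Corollary \ref{lip}, $|X-X'|\le(p+\eps)|Y-Y'|+T$ for all $z,z'\in\cC$. Put
$$h(Y)=\inf_{z'\in\cC}\big(X'+(p+\eps)|Y-Y'|\big).$$
Then $\cC\subset\{|X-h(Y)|\le T\}$. On the two sides of this strip $u$ has constant signs, which are opposite because the blow-downs are not constant. Now \eqref{dbound} gives \eqref{graph}. Proposition \ref{second}, applied to all dilates of a blow-down, gives the slopes. Here, if the sign in \eqref{graph} is negative, we first replace $u(z)$ by $u(-z)$. The last statement follows from Corollary \ref{straight} and Lemma \ref{symbol}.
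\end{proof}

\begin{rem}
The extra assumption for periodic wells says that no third phase is visible at infinity. By Proposition \ref{compact}, it holds whenever $\sup|u|<3$.
\end{rem}

\section{Existence of a corner dislocation}\label{sec5}

In this section we construct the corner as a limit of translates of the minimizers $u_R$ from Lemma \ref{dirichlet}. The difficulty is to locate the vertex, since a limit taken at another point may be straight or constant. We follow the vertex through all scales, keeping the Maxwell coordinates. Let $\omega_z=\omega_0(\cdot-z)$. For $|z|\le r$, the distance $[\omega_z-\omega_0]_r$ is comparable to $|z|/r$.

\begin{lem}\label{improve}
There are $\delta_3,\kappa\in(0,\frac12)$ with the following property. If $\omega$ is a blow-down and $[\omega-\omega_0]_1\le\delta\le\delta_3$, then there is $z$ with $|z|\le C\delta$ and
$$[\omega-\omega_z]_{z',\kappa}\le\delta/16\quad\text{for all }|z'|\le\tfrac12.$$
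\end{lem}
\begin{proof}
For small $\delta_3$ we must have $\omega=\sgn(x-h(y))$, with $h$ $1$-Lipschitz, $|h(0)|\le1$ and $\int_{-4}^4|h(y)-|y||\ud y\le C\delta$. The function $k(y)=y-h(y)$ is nondecreasing, so $|k|\le C\delta$ on $[\frac12,3]$. By the weak type maximal inequality, there is $y_+\in[1,2]$ with
$$|k(y)-k(y_+)|\le C\delta|y-y_+|\quad\text{on }[\tfrac12,3].$$
Choose $y_-$ in the same way for $y+h(y)$. The wedge in Proposition \ref{second} is then $\omega_*=\omega_z$ with $|z|\le C\delta$. It satisfies $[\omega-\omega_z]_1\le C\delta$ and $\int_{d_P<t}|\omega-\omega_z|\le C\delta t^2$ for $t\le1$. By \eqref{quad}, $0\le h-h_*\le C\delta^2$ on $(-1,1)$. Hence \eqref{tail} gives
$$[\omega-\omega_z]_{z',\kappa}\le C\kappa\delta+C\kappa^{-2}\delta^2.$$
We choose first $\kappa$ and then $\delta_3$.
\end{proof}

\begin{thm}\label{thm-corner}
Let $\nu\in[-1,\frac12]\setminus[-\frac12,\frac13]$, let $W$ satisfy \eqref{W}, and let $(X,Y)$ and $p$ be given by \eqref{p}. There are a bounded local minimizer $u\in C^{2,\alpha}(\bR^2)$ and a Lipschitz function $h$ such that
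$$\big|u-\sgn(X-h(Y))\big|\le\frac C{1+|X-h(Y)|},\qquad\lim_{|Y|\to\infty}\frac{h(Y)}{|Y|}=p.$$
In particular, for every $\nu\in(\frac13,\frac12]$ the problem \eqref{eq}--\eqref{far} has a bounded stable solution that does not have a 1D profile.
\end{thm}
\begin{proof}
Step 1. The top scale. Take the sequence $u_j=u_{R_j}$ of Lemma \ref{dirichlet}, with $s_0=0$. By Lemma \ref{blow}(i), $u_j$ is two-phase in $B_{cR_j}$ for some $c>0$. In particular $u_j(R_j\cdot)$ is uniformly bounded near $0$. Since $E(u_j|V)\le0$, Lemma \ref{wedge} shows that $u_j(R_j\cdot)\to\omega_0$. We can therefore choose $r_j\to\infty$ with $R_j/r_j\to\infty$ and $[u_j-\omega_0]_{r_j}\to0$.

Step 2. Following the vertex. Fix a small $\delta\le\delta_3$. We claim that there is $t_0$ such that the following holds for large $j$. If
$$t_0\le t\le r_j,\qquad|z|\le r_j,\qquad[u_j-\omega_z]_{z,t}\le\delta,$$
then $[u_j-\omega_{\tilde z}]_{\tilde z,\kappa t}\le\delta$ for some $\tilde z$ with $|\tilde z-z|\le C\delta t$. If not, we find counterexamples with $j\to\infty$ and $t\to\infty$. Centered at $z$, they form a blow-down sequence, and its limit contradicts Lemma \ref{improve}.

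We apply the claim repeatedly, starting from $z=0$ and $t=r_j$, until the scale drops below $t_0$. The displacements of the center are bounded by a geometric series. So all centers stay in $B_{r_j}$, and the last one, $z_j$, is within $C\delta t$ of the center used at the scale $t$. By \eqref{tail},
$$[u_j-\omega_{z_j}]_{z_j,t}\le C\delta\quad\text{for all }t_0\le t\le r_j,$$
with $C$ independent of $\delta$. A subsequence of $u_j(z_j+\cdot)$ converges to a bounded local minimizer $u$, two-phase in every ball, with $[u-\omega_0]_t\le C\delta$ for all $t\ge t_0$.

Step 3. The exact angle. Let $\omega$ be any limit of $u(R\cdot)$. Then $[\omega-\omega_0]_t\le C\delta$ for all $t>0$. Put
$$\Delta(t)=\min_{|z|\le t}[\omega-\omega_z]_t\le C\delta.$$
A minimizing $z$ satisfies $|z|\le C\delta t$ and $[\omega-\omega_z]_{z,t}\le8\Delta(t)$. For small $\delta$, Lemma \ref{improve}, centered at $z$ and rescaled, gives $\tilde z$ with $|\tilde z|\le C\delta t\le\kappa t$ and $[\omega-\omega_{\tilde z}]_{\kappa t}\le\Delta(t)/2$. Thus $\Delta(\kappa t)\le\Delta(t)/2$ for all $t>0$. Since $\Delta$ is bounded, it vanishes identically, and so $\omega=\omega_0$.

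We have shown that $u(R\cdot)\to\sgn(X-p|Y|)$. Hence Theorem \ref{thm-class} applies to $u$, and its alternative (b) gives the stated bounds.
\end{proof}

\begin{rem}\label{rem-open}
Alternative (b) of Theorem \ref{thm-class} contains the straight dislocations with slopes $\pm p$, and the corners of Theorem \ref{thm-corner} with their reflections. We expect that every minimizer in (b) is straight or asymptotic to a single corner, but we have not proved this.

For $\nu<-\frac12$, the corners replace the screw orientation and do not satisfy \eqref{far}. The expected statement would imply that, for these ratios, two-phase local minimizers satisfying \eqref{far} are straight. Theorem \ref{thm-class} proves this when some blow-down has a normal outside the closed Maxwell cone. For $\nu\notin[-\frac12,\frac13]$ we also do not classify the stable solutions that are not local minimizers.
\end{rem}

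\appendix

\section{The line tension limit}\label{appA}
\begin{proof}[Proof of Lemma \ref{gamma}]
For $|\tau|<1$, let $\Pi_\tau(t)$ be a well nearest to $t-\tau$.

(i) Put $\cE=E(v|a)$, and let $v_\ell$ be a mollification at scale $\ell$. By Plancherel's identity,
$$\int_0^\infty\big(\ell\|\nabla v_\ell\|_2^2+\ell^{-1}\|v-v_\ell\|_2^2\big)\frac{\ud\ell}\ell\le C\cE.$$
Choose $\ell\in[r^{1/4},r^{1/2}]$ at which the bracket is at most $C\cE/\log r$. By \eqref{W}, $\int\dist(v_\ell,Z)^2\le C\ell\cE/\log r$. By the coarea formula, there is $|\tau|<\frac12$ such that $\bar v=\Pi_\tau(v_\ell)$ satisfies
\begin{equation}\label{approx}
\int|D\bar v|\le2\int_{\dist(v_\ell,Z)>1/2}|\nabla v_\ell|\le\frac{C\cE}{\log r},\qquad\|v-\bar v\|_2^2\le Cr^{1/2}\cE.
\end{equation}
The embedding $BV(\bR^2)\subset L^2$ gives (i).

(ii) Apply \eqref{approx} with $r=R_j$. The functions $\bar v_j(R_j\cdot)-a$ are bounded in $BV$, and $(v_j-\bar v_j)(R_j\cdot)\to0$ in $L^2$. This gives compactness. Let $\mu$ be a large multiple of the weak limit of $|D(\bar v_j(R_j\cdot)-\omega)|$. The Sobolev inequality for $\varphi\,(\bar v_j(R_j\cdot)-\omega)$ gives $\int\varphi^2\ud\lambda\le(\int|\varphi|\ud\mu)^2$ for $\varphi\in C_c^\infty$. Hence $\lambda(A)\le\mu(A)^2$.

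Since $\bar m$ is convex, the first formula in \eqref{kernel} holds for $\bar m$ with a nonnegative measure $\bar K(\mathrm de)$ on $S^1$. From $m\ge\bar m$ we get
$$E(v_j|a)\ge\frac14\int_{S^1}\int_0^\infty\|v_j(\cdot+te)-v_j\|_2^2\,\frac{\ud t}{t^2}\,\bar K(\mathrm de).$$
We keep only $\log^2R_j\le t\le R_j/\log R_j$. Let $f_j=\Pi_0(v_j)$. Then $\|v_j-f_j\|_2^2\le CR_j\log R_j=o(tR_j)$. Fix $\eps>0$ and put $N=\lfloor\eps R_j/t\rfloor$. As $f_j$ is $Z$-valued,
$$\|f_j(\cdot+te)-f_j\|_2^2\ge\frac2N\|f_j(\cdot+Nte)-f_j\|_1=2tR_j\Big(\frac{\|\omega(\cdot+\eps e)-\omega\|_1}\eps+o(1)\Big),$$
uniformly in $t$ and $e$. Integrating, and then letting $j\to\infty$ and $\eps\to0$, we obtain
$$\liminf E_j\ge\frac\pi2\int_{S^1}\int|e\cdot D\omega|\,\bar K(\mathrm de)=\cT(\omega).$$

(iii) For polygonal $\omega$ and $|\zeta|\le1$ we have $\|\omega(\cdot+\zeta)-\omega\|_2^2=2\int|\zeta\cdot D\omega|+O(|\zeta|^2)$. So, for $1\le|\zeta|\le R_j$,
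$$\|v_j(\cdot+\zeta)-v_j\|_2^2=2R_j\int|\zeta\cdot D\omega|+O\big(|\zeta|^2+R_j|\zeta|^{1/2}\big).$$
We integrate against $\frac14K(\zeta)$ and use \eqref{kernel}. The error terms, the other values of $\zeta$, and $\int W(v_j)$ all contribute $O(R_j)$.

(iv) Truncate $\omega$, and approximate it by continuous piecewise affine functions $f$, in $L^2$ and in the value of $\cT$. For $\eps>0$, the coarea formula gives a generic $|\tau|<1-\eps$ such that $\Pi_\tau(f)$ is polygonal and $\cT(\Pi_\tau(f))\le\cT(f)/(1-\eps)$. For fixed $\eps$, we have $\Pi_\tau(f)\to\omega$ in $L^2$ as $f\to\omega$.

Replace each edge on which $m>\bar m$, except very near its ends, by a fine zigzag whose normals are the edges of the corresponding face. Since $\bar m$ is linear on that face, we obtain polygonal $\omega_i\to\omega$ in $L^2$ with $\limsup\int m(D\omega_i)\le\cT(\omega)$. We mollify $\omega_i(\cdot/R_j)$ at unit scale, and conclude by (iii), a diagonal argument, and (ii).
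\end{proof}

\section{Minimizers of the line tension}\label{appB}
\begin{proof}[Proof of Lemma \ref{least}]
(i) Let $A_t=\{\omega>a\}\cap B_t$. Compare $\omega$ with $\omega-2\cdot\mathbf 1_{A_t}$. The coarea formula and the isoperimetric inequality give $|A_t|^{1/2}\le C\frac{\mathrm d}{\mathrm dt}|A_t|$ for a.e. $t<r$. So $|A_{r/2}|>0$ implies $|A_r|>c_0r^2$.

(ii) Measure length in the norm $N(\tau)=\bar m(\tau^\perp)$. For a.e. $R$, the oriented boundary of $\{\omega=1\}$ in $B_R$ is an integral current. By \cite[4.2.25]{Federer}, it is a sum without cancellation of closed loops and finitely many arcs, the $i$-th arc running from $A_i\in\pt B_R$ to $A_i'\in\pt B_R$. Adding an integral cycle to this current amounts to adding a compactly supported $2\mathbb Z$-valued function to $\omega$. Truncation at $\pm1$ does not increase $\cT$. Hence there are no loops, the $i$-th arc has length $N(A_i'-A_i)$, and
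$$N(A_i'-A_i)+N(A_l'-A_l)\le N(A_i'-A_l)+N(A_l'-A_i)\quad\text{for all }i,l.$$
In particular, the tangents $\tau$ of the $i$-th arc satisfy $N(\tau)=\nabla N(A_i'-A_i)\cdot\tau$.

Fix $t$ and consider only the arcs that meet $B_t$. For these, $N(A_i'-A_i)\ge N(A_i')+N(A_i)-Ct$. The displayed inequality then gives $N(A_i'-A_l)\ge N(A_i')+N(A_l)-Ct$ for all $i,l$. Since $N$ is $C^1$, the equality $N(z+z')=N(z)+N(z')$ for nonzero $z,z'$ forces $\nabla N(z)=\nabla N(z')=\nabla N(z+z')$. By compactness, the vectors $\nabla N(A_i'-A_i)$ therefore differ from one another by $o(1)$ as $R\to\infty$. Letting $R\to\infty$ and then $t\to\infty$ along subsequences, we find that all normals of $\omega$ lie in one face.
\end{proof}

\end{document}
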